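\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{FOUR NEUTRINO OSCILLATIONS\\ WITH A STERILE MASS THAT CROSSES ZERO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The (3+1)-scheme is disfavored because its $\nu_\mu\to\nu_e$ amplitude is quadratic in the small disappearance amplitudes. It is shown that this relation becomes linear if the sterile neutrino is a Dirac particle whose mass is driven through zero by ultralight dark matter. An LSND signal then needs disappearance amplitudes of only about 1\%, and the usual bound is exceeded by a factor of 70. The short baseline probabilities are obtained in closed form, and the change of three flavor oscillations is bounded for any energy and matter profile. The scheme predicts deep periodic dips in event rates. It needs a tuned scalar potential, and it avoids the MicroBooNE limit through the slow fluctuation of the dark matter amplitude.
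\end{abstract}

\section{Introduction}

Three flavors describe the solar, atmospheric and long baseline neutrino data. They do not account for the probability
\begin{equation}
P(\bar\nu_\mu\to\bar\nu_e)=(2.64\pm0.67\pm0.45)\times10^{-3}
\label{lsnd}
\end{equation}
reported by LSND \cite{lsnd}. In 2001 Yasuda \cite{yasuda} concluded that both four neutrino schemes could still accommodate it. The (3+1)-scheme survived only in small islands at 99\%CL, because of an inequality between appearance and disappearance \cite{oy,bgg}.

Since then the (2+2)-scheme has been ruled out \cite{mstv}. In the (3+1)-scheme the tension between appearance and disappearance has reached at least $4.7\sigma$ \cite{dentler}. Essentially the same relation holds with several sterile states \cite{gz}, and damping of the oscillations leaves a tension above $3\sigma$ \cite{hardin}. MicroBooNE now excludes the (3+1) interpretation of LSND directly at 95\%CL \cite{ub}. The proposed modifications of the scheme include energy dependent parameters \cite{schwetz}, new potentials \cite{adr,cp} and visible decay \cite{decay}.

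Neutrino parameters may also vary in time through a coupling to ultralight dark matter \cite{berlin}. Linear and quadratic couplings to a sterile neutrino were used in Refs.~\cite{zhao,farzan,cline} to evade cosmological bounds, and Ref.~\cite{cline} suggested reconsidering the oscillation data in this light. The closest work to the present one is that of Huang et al.\ \cite{huang}. They let a sterile Majorana mass oscillate through zero and studied cosmology, beta decay and the gallium anomaly. Zero crossings of a Majorana mass also appear in Ref.~\cite{kimlee}. To my knowledge it has not been noticed that such a time dependence can remove the conflict between appearance and disappearance.

In this paper I show that it does so for a Dirac mass. I first find what replaces the inequality of Refs.~\cite{oy,bgg} for an arbitrary time dependence, and then solve a scheme which comes within a factor of three of the new optimal bound. The comparison with data uses published limits and hand evaluation of the formulae. It is not a global fit, and I do not try to explain the MiniBooNE or gallium anomalies.

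\section{Mass patterns}

\subsection{(3+1)-scheme with arbitrary time dependence}

Let $a=|U_{e4}|^2$ and $b=|U_{\mu4}|^2$, with $a,b\le1/2$ as in Ref.~\cite{yasuda}. At short baselines the coefficients of $\sin^2(\Delta m^2_{41}L/4E)$ in $1-P_{ee}$, $1-P_{\mu\mu}$ and $P_{\mu e}$ are
\[
{\cal A}_e=4a(1-a),\qquad {\cal A}_\mu=4b(1-b),\qquad {\cal A}_{\mu e}=4ab .
\]
I denote their time averages by $A_e$, $A_\mu$ and $A_{\mu e}$. For constant mixing,
\begin{equation}
A_{\mu e}=\big(1-\sqrt{1-A_e}\big)\big(1-\sqrt{1-A_\mu}\big)\simeq\tfrac14A_eA_\mu .
\label{static}
\end{equation}
Inserting the upper limits on $A_e$ and $A_\mu$ gives the inequality of Refs.~\cite{oy,bgg}.

Suppose instead that the parameters are constant during the flight of each neutrino but vary during the exposure. Since $b\le1-a$, we still have
\begin{equation}
A_{\mu e}\le\min(A_e,A_\mu).
\label{hull}
\end{equation}
For $A_e+A_\mu\le1$ there is no further restriction. Indeed, let $(a,b)$ equal $(\frac12,\frac12)$, $(\frac12,0)$ and $(0,\frac12)$ for the time fractions $A_{\mu e}$, $A_e-A_{\mu e}$ and $A_\mu-A_{\mu e}$, and let it vanish otherwise. This realizes any nonnegative triple which obeys (\ref{hull}).

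A mild modulation cannot exploit this freedom. From $a\le{\cal A}_e/2$, $b\le{\cal A}_\mu/2$ and the Schwarz inequality,
\begin{equation}
\left(\frac{\av{{\cal A}_e^2}}{A_e^2}\,\frac{\av{{\cal A}_\mu^2}}{A_\mu^2}\right)^{1/2}\ge\frac{A_{\mu e}}{A_eA_\mu}.
\label{second}
\end{equation}
For $A_{\mu e}=2\times10^{-3}$ and $A_e=A_\mu=10^{-2}$ the right hand side is 20. For sinusoidally modulated ${\cal A}_e$ and ${\cal A}_\mu$ the left hand side is at most $3/2$. The mixing therefore has to come in rare, strong bursts.

\subsection{(3+1)-scheme with an oscillating Dirac mass}

Consider three light Dirac neutrinos, a left handed sterile neutrino $\nu_s$ and its right handed partner $N$:
\begin{equation}
-{\cal L}=\sum_{i=1}^3m_i\bar\nu_{iR}\nu_{iL}
+\bar N\Big(m_D\sum_\alpha y^*_\alpha\nu_{\alpha L}+m_s\nu_s\Big)+{\rm h.c.}
\end{equation}
Here $y$ is a unit vector in active flavor space, and I write $Y_\alpha=|y_\alpha|^2$. The sterile mass comes from a complex dark matter field $\Phi=\Phi_0e^{-i\omega t}$, with real positive couplings:
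\begin{equation}
m_s=g\,{\rm Re}\,\Phi+\frac{|\Phi|^2}{\Lambda}=\mu_0+\mu_1\cos\omega t .
\end{equation}
With $x=\Phi_0/g\Lambda$ and $\mu_*=g^2\Lambda$ we have $\mu_1=\mu_*x$ and $\mu_0=\mu_*x^2$. For $x<1$ the mass crosses zero twice per period. The main effect needs only the linear coupling. The quadratic one is used in Sections \ref{sec:ub} and \ref{sec:bbn}.

Define
\[
u=\frac{m_s}{m_D},\qquad m_4^2=m_D^2(1+u^2),\qquad s=\sin^2\theta=\frac1{1+u^2},
\]
with $\sin\theta=m_D/m_4$ and $\cos\theta=m_s/m_4$. The mass squared matrix of the four left handed states is
\begin{equation}
M^\dagger M=\begin{pmatrix}U\,{\rm diag}(m_i^2)\,U^\dagger&0\\0&0\end{pmatrix}+m_4^2\,nn^\dagger,
\qquad n=\begin{pmatrix}y\sin\theta\\ \cos\theta\end{pmatrix},
\label{mass}
\end{equation}
where $U$ is the three flavor MNS matrix. For $m_D\gg m_i$ this is a (3+1)-scheme at every instant, with $|U_{\alpha4}|^2=Y_\alpha s$.

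It is essential that the new term in (\ref{mass}) has rank one, so that it generates no light mass. A Majorana $m_s$ would generate a seesaw mass $m_D^2/m_s$. For $m_D\sim1$ eV its square exceeds $\Delta m^2_{21}$ whenever $|u|\lesssim100$, and long baseline oscillations would be disturbed far from the crossings.

Let me now compute the time averages. Put
\begin{equation}
\eps=\frac{m_D}{\sqrt{\mu_1^2-\mu_0^2}}\ll1,\qquad \beta=\frac{\mu_0}{\sqrt{\mu_1^2-\mu_0^2}} .
\end{equation}
For an exposure which is uniform in the phase $\omega t$, the variable $q=\eps u$ has the probability density $f(q)/\pi$. Here $f=(1+2\beta q-q^2)^{-1/2}$ where the bracket is positive, and $f=0$ elsewhere. Let $F(u)$ be even with $|F|\le s$. Only the even part $f_+$ of $f$ contributes to $\av F$, and $|F|\le\eps^2/q^2$. Hence
\begin{equation}
\Big|\av F-\frac\eps\pi\int_{-\infty}^\infty F\,du\Big|\le C\eps^2,\qquad
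C=\frac1\pi\int_{-\infty}^\infty\frac{|f_+(q)-1|}{q^2}\,dq .
\label{avg}
\end{equation}
The constant is finite because $f_+=1+O(q^2)$ near zero and $f$ is integrable. It depends only on $\beta$, and equals $4/\pi$ for $\beta=0$. From now on I drop terms of order $\eps^2$ unless they are shown. In particular
\begin{equation}
\av s=\eps,\qquad\av{s^2}=\tfrac12\eps,\qquad\av{s^3}=\tfrac38\eps,\qquad\av{s^4}=\tfrac5{16}\eps .
\label{moments}
\end{equation}
All these moments are of the same order, and I obtain the main result
\begin{equation}
A_{\mu e}=2Y_eY_\mu\,\eps,\qquad A_\alpha=2Y_\alpha(2-Y_\alpha)\,\eps\quad(\alpha=e,\mu).
\label{main}
\end{equation}
Appearance is linear in disappearance, and it exceeds (\ref{static}) by a factor which grows as $1/\eps$. For $Y_e=Y_\mu=1/2$ we have $A_{\mu e}=A_e/3=A_\mu/3$, one third of the absolute bound (\ref{hull}).

\section{Short baselines}

\subsection{Oscillation probabilities}

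Let $\kappa=m_D^2L/4E$. When the light masses can be neglected, (\ref{avg}) gives, uniformly in $\kappa$,
\begin{equation}
\av{P_{\mu e}}=\frac{4\eps}\pi Y_eY_\mu I_2(\kappa),\qquad
1-\av{P_{\alpha\alpha}}=\frac{4\eps}\pi Y_\alpha\big[I_1(\kappa)-Y_\alpha I_2(\kappa)\big],
\label{sbl}
\end{equation}
where
\[
I_j(\kappa)=\int_{-\infty}^\infty\frac{\sin^2[\kappa(1+u^2)]}{(1+u^2)^j}\,du .
\]
To evaluate $I_j$, insert $e^{-ru^2}$, differentiate $j$ times in $\kappa$, and use
\begin{equation}
\int_{-\infty}^\infty e^{-(r-2i\kappa)u^2}du=\sqrt{\frac\pi{r-2i\kappa}},\qquad
\left|\sqrt{\frac\pi{r-2i\kappa}}\right|\le\sqrt{\frac\pi{2\kappa}} .
\label{gauss}
\end{equation}
Then integrate back from $\kappa=0$. The bound in (\ref{gauss}) allows the limit $r\to0$, and I get the Fresnel integrals
\begin{align}
I_1&=\sqrt{\frac\pi2}\int_0^\kappa\frac{\sin(2k+\pi/4)}{\sqrt k}\,dk,\nonumber\\
I_2&=\sqrt{2\pi}\int_0^\kappa(\kappa-k)\frac{\cos(2k+\pi/4)}{\sqrt k}\,dk
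=\sqrt\pi\,\kappa^{3/2}\sum_{l=0}^\infty\frac{(-1)^{l(l+1)/2}(2\kappa)^l}{l!\,(l+\frac12)(l+\frac32)} .
\label{series}
\end{align}

\subsection{Analysis of the LSND and KARMEN data}

As a reference point I take normal ordering with $m_1=0$, and
\begin{equation}
y_\alpha=U_{\alpha2},\qquad m_D^2=0.8\ {\rm eV}^2,\qquad\eps=0.01,\qquad\omega=10^{-17}\ {\rm eV}.
\label{ref}
\end{equation}
This value of $\eps$ corresponds to $\mu_*\simeq180$ eV and $x^2=1/2$. The alignment of $y$ with $\nu_2$ makes long baselines easy to treat, but it is not needed for (\ref{main}) or (\ref{sbl}). With $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=45^\circ$ and $\delta=210^\circ$ it gives $Y_e=0.30$ and $Y_\mu=0.41$.

The period is 414 s, and each burst ($|u|<1$) lasts $2\eps/\omega=1.3$ s. In a burst $u$ changes by less than $0.07$ while a neutrino crosses the whole Earth, so I treat $m_s$ as constant on terrestrial paths.

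I approximate the flux times cross section for muon decay at rest by $E^4(3-2E/E_0)$, with $E_0=52.8$ MeV and $E\ge0.4E_0$. The detectors are taken as points at 30 m and 17.7 m. The series (\ref{series}) gives the following values, and the weighted means follow from Simpson's rule.
\begin{center}
\begin{tabular}{l|ccccc|c}
$E/E_0$&0.40&0.55&0.70&0.85&1.00&mean\\ \hline
$I_2$, LSND&1.24&1.22&1.05&0.89&0.75&0.93\\
$I_2$, KARMEN&1.08&0.81&0.62&0.49&0.40&0.54
\end{tabular}
\end{center}
Thus
\begin{equation}
P_{\rm LSND}\simeq1.5\times10^{-3},\qquad P_{\rm KARMEN}\simeq0.84\times10^{-3}.
\end{equation}
The first value is $1.5\sigma$ below (\ref{lsnd}). The second is at the 90\%CL limit of KARMEN, $0.85\times10^{-3}$ \cite{karmen}. It is this direct comparison of two appearance experiments that limits $\eps$ in (\ref{ref}).

\subsection{Analysis of the disappearance data}

I use the same $\eps$ for the disappearance experiments. Equation (\ref{main}) gives
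\begin{equation}
A_{\mu e}=2.5\times10^{-3},\qquad A_e=0.010,\qquad A_\mu=0.013 .
\label{numbers}
\end{equation}
With these $A_e$ and $A_\mu$, the static relation (\ref{static}) would give $A_{\mu e}=3.3\times10^{-5}$, which is more than 70 times smaller.

Each probability in (\ref{sbl}) is a weighted average of two flavor curves with the amplitude (\ref{numbers}) and with $\Delta m^2\ge m_D^2$. A $\chi^2$ which is convex in the predicted rates is therefore no larger than that of the worst such curve. In this sense it is conservative to compare (\ref{numbers}) with two flavor limits.

The value of $A_\mu$ corresponds to $\sin^2\theta_{24}=0.0033$. MINOS and MINOS+ \cite{minos} quote $\sin^2\theta_{24}<0.006$ at 90\%CL for $\Delta m^2=0.5$ eV$^2$. Their sensitivities are $0.015$ at 1 eV$^2$ and $0.017$ at $10^3$ eV$^2$.

Reactor spectral ratios see only the part of $P_{ee}$ which varies with $L/E$. From (\ref{sbl}),
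\[
1-\av{P_{ee}}=\tfrac12A_e-\tfrac12{\rm Re}\big[B(\kappa)e^{2i\kappa}\big],\qquad
B=\frac{4\eps Y_e}\pi\int(s-Y_es^2)e^{2i\kappa u^2}du .
\]
Writing $s-Y_es^2=\int_0^\infty(1-Y_er)e^{-r(1+u^2)}dr$ and using (\ref{gauss}), I find
\begin{equation}
|B|\le\frac{4\eps Y_e}{\sqrt{2\pi\kappa}}\big(1-Y_e+2Y_ee^{-1/Y_e}\big)\simeq\frac{0.0035}{\sqrt\kappa}.
\end{equation}
The apparent $\sin^22\theta_{ee}$ is thus below $0.004$ for $L/E\ge0.8$ m/MeV, while the limits are of order $10^{-2}$ or weaker \cite{berryman}. The constant deficit is 0.5\%.

In tritium decay the mean weight of states with $m_4>3$ eV is
\[
\frac{2\eps Y_e}{\pi}\arcsin\frac{m_D}{3\ {\rm eV}}=6\times10^{-4}.
\]
The remaining times add $0.005$ eV$^2$ to the mean of $m_\beta^2$. Both effects are below the present reach of KATRIN \cite{katrin}.

\subsection{The MicroBooNE limit}
\label{sec:ub}

MicroBooNE \cite{ub} tests appearance directly, and its limit would disfavor (\ref{numbers}) if $\eps$ never changed. However, the amplitude of virialized wave dark matter is a complex Gaussian variable, so that $x^2$ is exponentially distributed \cite{centers}. Effects of this fluctuation on neutrino experiments were discussed in Ref.~\cite{fluct}.

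Average $e^{-i\omega v^2t/2}$ over a Maxwellian velocity distribution with mean $v_\odot=232$ km/s and dispersion $\sigma=156$ km/s. The modulus of the correlation of the amplitude over a time $t$ is then
\[
(1+\xi^2)^{-3/4}\exp\Big(-\frac{v_\odot^2}{2\sigma^2}\frac{\xi^2}{1+\xi^2}\Big),\qquad
\xi=\omega\sigma^2t=0.13\,\frac{t}{\rm yr}.
\]
This is $0.83$ after 2.5 years and $0.08$ after 20 years. To a first approximation $x$ is constant during each of the two experiments, and its two values are independent.

For $x\ge1.1$ there is no crossing. We then have $m_s\ge\mu_*x(x-1)>19$ eV, and so
\[
P_{\mu e}\le4Y_eY_\mu s^2<3\times10^{-6}.
\]
If the ensemble mean of $x^2$ is $1.7$, the cases $x<1$ and $x\ge1.1$ have probabilities $0.44$ and $0.49$. Bursts at LSND together with no signal at MicroBooNE then have a probability of about $0.2$. For a mean density $2\omega^2\Phi_0^2=0.4$ GeV/cm$^3$ this choice means $g\simeq2\times10^{-12}$ and $\Lambda\simeq5\times10^{16}$ GeV. I do not use this fluctuation to evade any other laboratory limit.

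\section{Long baselines}

\subsection{Accelerator, reactor and atmospheric neutrinos}

At the reference point only $\nu_2$ mixes with $\nu_s$ in vacuum. Their block of (\ref{mass}) has trace $m_4^2+m_2^2$ and determinant $m_2^2m_s^2$. Up to relative corrections of order $m_2^2/m_D^2\simeq10^{-4}$, its light eigenvalue is $(1-s)m_2^2$ and the light state has active weight $1-s$. Let $S_{\beta\alpha}$ be the three flavor amplitude and $\varphi=m_2^2L/2E$. The four neutrino amplitude is
\[
S_{\beta\alpha}+U_{\beta2}U^*_{\alpha2}\big[(1-s)e^{-i(1-s)\varphi}-e^{-i\varphi}+s\,e^{-i\varphi_4}\big],
\]
where the phase $\varphi_4$ of the heavy state is averaged out at long baselines. Since
\[
|(1-s)e^{is\varphi}-1|^2=s^2+2(1-s)(1-\cos s\varphi)\le s^2(1+\varphi^2),
\]
the moments (\ref{moments}) give
\begin{equation}
\big|\av{P_{\alpha\beta}}-P^{3\nu}_{\alpha\beta}\big|\le
\eps\Big[2\sqrt{P^{3\nu}_{\alpha\beta}Y_\alpha Y_\beta(1+\varphi^2)}+Y_\alpha Y_\beta\big(1+\tfrac12\varphi^2\big)\Big].
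\label{lbl}
\end{equation}
At the first atmospheric maximum $\varphi\simeq0.1$. The right hand side is then at most about $0.003$ for $P_{\mu e}$, $0.007$ for $P_{ee}$ and $0.01$ for $P_{\mu\mu}$. At the solar minimum of reactor neutrinos, where $\varphi=\pi$ and $P^{3\nu}_{ee}\simeq0.16$, it is $0.013$. Shifts of this size are within the reach of JUNO, although a part of them only redefines the three flavor parameters.

In Ref.~\cite{yasuda} the atmospheric data excluded a constant $|U_{\mu4}|^2=0.34$ at $6.9\sigma$. Here $b=|U_{\mu4}|^2$ reaches $0.41$, but only briefly. In the vacuum approximation with $|U_{\mu3}|^2=1/2$ and $\varphi=0$, the survival probabilities of downward and upward going $\nu_\mu$ are
\[
P_{\rm down}=1-2\av{b(1-b)},\qquad P_{\rm up}=\tfrac14+\av{(\tfrac12-b)^2+b^2}.
\]
Hence
\begin{equation}
P_{\rm up}/P_{\rm down}=\tfrac12\,(1+Y_\mu^2\eps),
\end{equation}
and the zenith angle ratio changes by only 0.2\%.

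\subsection{Solar neutrinos}

A solar neutrino meets two or three crossings on a typical trip to the Earth. In the $(\nu_2,\nu_s)$ system the ratio of $|\dot\theta|$ to the level splitting is at most $2E\omega\mu_1/m_D^3$, which is below $10^{-7}$ for $E\le15$ MeV. The crossings are therefore adiabatic, and the populations of the mass eigenstates do not change on the way.

The remaining effect can be estimated in the adiabatic, matter dominated limit. A $^8$B neutrino is born heavy with probability $Y_es$. Otherwise it leaves the Sun as the light state, which is active with probability $1-s$ at the detector. The charged and neutral current rates both fall by about $(1+Y_e)\eps=1.3\%$, well inside the uncertainty of the flux. This estimate ignores the change of the MSW conversion for the roughly 2\% of neutrinos which are inside the Sun during a burst.

\subsection{Oscillations in matter at any energy}

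At TeV energies matter can enhance small sterile mixings \cite{yasuda}. Let me show that the averaged effect nevertheless remains of order $\eps$, for any $y$ and any density profile.

Let $h(\ell)$ be the three flavor Hamiltonian at the position $\ell$, including the charged and neutral current potentials. Let $S(\ell)$ be its evolution matrix, and put
\[
\Delta=\frac{m_4^2}{2E},\qquad\eta(\ell)=\int_0^\ell\|h(\ell')y\|\,d\ell' .
\]
Take a normalized state which is purely active at $\ell=0$. Denote its active part by $\psi$ and its component along $n$ by $\zeta$. From (\ref{mass}),
\[
i\psi'=h\psi+\Delta\sin\theta\,\zeta y,\qquad i\zeta'=\Delta\zeta+\sin\theta\,y^\dagger h\psi .
\]
Since $\zeta(0)=\sin\theta\,y^\dagger\psi(0)$ and $\|\psi\|\le1$, the second equation gives $|\zeta|\le(1+\eta)\sin\theta$.

The large frequency $\Delta$ cancels from the equation for $\chi=S^\dagger(\psi-\sin\theta\,\zeta y)$:
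\[
i\chi'=S^\dagger\big(\sin\theta\,\zeta\,hy-s\,yy^\dagger h\psi\big),\qquad\|\chi'\|\le s\,(2+\eta)\,\eta' .
\]
At $\ell=L$ we have
\[
\psi(L)-S\psi(0)=\sin\theta\,\zeta(L)\,y-s\,Syy^\dagger\psi(0)+S[\chi(L)-\chi(0)] .
\]
With $\eta=\eta(L)$, the three terms have norms at most $s(1+\eta)$, $s$ and $s(2\eta+\eta^2/2)$. Their sum is less than $s(3+\eta)^2/2$. All amplitudes have modulus at most one, so
\[
|P_{\alpha\beta}-P^{3\nu}_{\alpha\beta}|\le\min\big[1,(3+\eta)^2s\big].
\]
The integral of the right hand side over $u$ is at most $4(3+\eta)$. Applying (\ref{avg}), I obtain
\begin{equation}
\big\langle|P_{\alpha\beta}-P^{3\nu}_{\alpha\beta}|\big\rangle\le\frac4\pi(3+\eta)\,\eps+C(3+\eta)^2\eps^2 .
\label{matter}
\end{equation}
No gap between the levels has been assumed, so (\ref{matter}) holds on resonance as well. At the reference point $\eta\lesssim0.3$ for T2K and NOvA, and $\eta\simeq10$ for high energy neutrinos along the diameter of the Earth. The bound establishes the scaling with $\eps$. It is numerically much weaker than (\ref{lbl}), and it cannot replace a fit to the IceCube data.

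\section{Time structure of the signal}

Equation (\ref{second}) shows that large fluctuations are unavoidable in any solution of this kind, and they provide a direct test. Consider a reactor detector far enough away for the heavy phase to average out. Its fractional deficit is $D(t)=2Y_es(1-Y_es)$. At the reference point the rate drops by 42\% for about a second, twice in every 414 s. From (\ref{moments}),
\begin{equation}
\av{D^2}=\eps\big(2Y_e^2-3Y_e^3+\tfrac54Y_e^4\big)=1.1\times10^{-3}.
\end{equation}

Weight each of $N_{\rm ev}$ events by $\av D-D(t)$. To leading order the mean of the sum is $N_{\rm ev}\av{D^2}$. For a constant rate the mean is zero and the variance is $N_{\rm ev}\av{D^2}$. Thus $10^5$ events, or about two months of Daya Bay data from an epoch with $x<1$, give a local significance of $10\sigma$. A trial factor for the unknown period and phases has to be applied to this figure.

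The LSND excess events should also be concentrated in the bursts. Periodogram methods for neutrino data are described in Ref.~\cite{period}, but I know of no published search for dips of this duration.

\section{Big Bang Nucleosynthesis}
\label{sec:bbn}

A static eV sterile neutrino with LSND mixing thermalizes in the early Universe. Here the quadratic coupling prevents this, as in Refs.~\cite{zhao,farzan,huang}. I assume that $\Phi$ is all of the dark matter and that its effective potential is quadratic. With the parameters of Section \ref{sec:ub}, the cosmic mean density corresponds to $x^2\simeq5\times10^{-6}(1+z)^3$ while the field oscillates. I also assume that $|\Phi|$ was no smaller before it began to oscillate.

There are then no crossings for $z\gtrsim60$. For $z\gtrsim100$ the bound $m_s\ge\mu_*x(x-1)$ exceeds the neutrino temperature by more than $10^4$, back to the time of neutrino decoupling. The heavy state is not thermally produced, and $N_\nu$ keeps its standard value.

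The later crossings are adiabatic for the relic neutrinos, because $|\dot\theta|\le\omega\mu_*/m_D\sim10^{-15}$ eV while the gap to the heavy state is of order $m_D$ or larger. The relic neutrinos stay in the light states. By eigenvalue interlacing for the rank one term in (\ref{mass}), the masses of these states never exceed the $m_i$.

The assumption on the potential is a strong one. The neutrino loop contributes about $m_s^4/16\pi^2$, which today is eleven orders of magnitude above the local dark matter density and was larger in the past. I have assumed that it is cancelled, and I offer no mechanism for this.

\section{Conclusions}

The quadratic relation which confined the (3+1)-scheme to small islands in Ref.~\cite{yasuda}, and which now disfavors it at more than $4\sigma$, depends on the mixing being constant. For an arbitrary time dependence the optimal bound is the linear one, (\ref{hull}). A Dirac sterile mass which crosses zero gives the linear relation (\ref{main}) and changes three flavor oscillations only at order $\eps$.

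At the reference point the LSND probability is reproduced within $1.5\sigma$ and the KARMEN limit is just met. The disappearance amplitudes are 1.0\% and 1.3\%, below the quoted limits. The scheme needs a tuned potential and a different dark matter amplitude during the MicroBooNE run, and its agreement with all the data remains to be tested in a global fit. Its periodic dips can be searched for in data which have already been recorded.

\end{document}
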